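\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\hBr}{\widehat{\mathrm{Br}}}
\newcommand{\hBC}{\widehat{\mathcal{BC}}}
\newcommand{\sExt}{\mathcal Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sym}{symb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newenvironment{rmk}{\medskip\noindent\emph{Remark}:}{\medskip}

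\title{Affine braid cobordisms, genuine actions, and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every simple group $G$ we extend the affine braid group action on the derived category of coherent sheaves on $T^*(G/B)$ to a genuine action of the category of affine braid cobordisms, with no cobordism acting by zero. For $SL_n$ the existence of a genuine action was predicted by Khovanov and Thomas. We classify the extensions of degree zero, and the equivariant ones in which negative branch points have degree two. We also find the obstruction to removing the scalar ambiguity from a projective action that is nonzero on positive cobordisms, and we remove the ambiguity for the zigzag rings.
\end{abstract}

\tableofcontents

\section{Introduction}

A number of braid group actions on triangulated categories come with natural transformations attached to surfaces between braids. This happens for
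\begin{itemize}
\item the action on complexes of modules over the zigzag rings $A_n$ \cite{KS,KT};
\item the action by Rouquier complexes of Soergel bimodules \cite{Ro,KT,EK};
\item the actions underlying link homology theories, see for instance \cite{CMW};
\item the actions on coherent sheaves on surfaces with chains of $-2$-curves, and on the cotangent bundle of the variety of full flags \cite{ST,KT}.
\end{itemize}

Let $\mc M$ be a monoidal category, typically one of bimodule complexes, Fourier--Mukai kernels or exact endofunctors. A \emph{weak action} of a group is a choice of invertible objects $F_g\in\mc M$ with $F_g\otimes F_h\cong F_{gh}$. A \emph{genuine action} includes an associative choice of these isomorphisms.

Braids on $n$ strands are the objects of a monoidal category $\BC_n$ whose morphisms, the \emph{braid cobordisms}, are surfaces in $\C\times[0,1]^2$ that cover the square with simple branch points. Each branch point has a sign. We write $p_-(S)$ for the number of negative branch points of $S$, and call $S$ \emph{positive} if there are none. A genuine action of $\BC_n$ is a monoidal functor $\BC_n\to\mc M$. In a \emph{projective} action, morphisms are specified only up to invertible scalars.

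Khovanov and Thomas \cite{KT} constructed projective actions of $\BC_n$ and stated two expectations. The first is that most, or even all, such actions can be made genuine. The second is that their actions of the affine braid group and of $\BC_n$ on $D^b(T^*Fl)$ are parts of one genuine action of a category of affine braid cobordisms. Our main result, Theorem~\ref{thm-flag}, proves the second for every simple group. We begin with the first, and with its model case.

\begin{theorem}\label{thm-zigzag}
Let $n\ge2$, and consider the projective action of $\BC_{n+1}$ on complexes of $A_n$-modules defined in \cite{KT}. Multiply the maps assigned to a negative branch point on strands $i,i+1$ by $(-1)^i$. For a suitable choice of the signs of the Reidemeister isomorphisms, the result is a genuine action $F$, defined over $\Z$. Moreover $F(S)\neq0$ whenever $p_-(S)\le1$.
\end{theorem}

In general the first expectation holds under a nonvanishing hypothesis, and can fail without it.

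\begin{theorem}\label{thm-lift}
Let $\bar F$ be a projective action of $\BC_n$, linear over a field $k$, with $\bar F(S)\ne0$ for every positive $S$.
\begin{enumerate}
\item The restriction of $\bar F$ to positive cobordisms lifts to a genuine action.
\item There is a character $\chi\colon C(\sigma_1)\to k^\times$ of the centraliser of $\sigma_1$ such that $\bar F$ lifts to a genuine action if and only if $\chi=1$.
\item If negative branch points act by zero, or if $\bar F(S)\ne0$ whenever $p_-(S)=1$, then $\chi=1$.
\item Every character of $C(\sigma_1)$ arises from some $\bar F$.
\end{enumerate}
\end{theorem}

Now let $G$ be a simple, simply connected group over an algebraically closed field, with flag variety $Fl=G/B$ and extended affine braid group $\hBr$. Bezrukavnikov and Riche \cite{Ri,BR} constructed a weak action of $\hBr$ on $D^b(T^*Fl)$. Their construction excludes characteristic $2$ in type $F_4$ and characteristic $3$ in type $G_2$, and so do we. In Section~\ref{sec-def} we define a category $\hBC$ of affine braid cobordisms for $G$.

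\begin{theorem}\label{thm-flag}
The action of $\hBr$ on $D^b(T^*Fl)$ extends to a genuine action of $\hBC$ in which every cobordism acts by a nonzero natural transformation.
\end{theorem}

Over $\C$ no such action can be $G$-equivariant. To keep the symmetry without killing the negative branch points, one has to give them a positive cohomological degree. We allow only even degrees, so that no Koszul signs occur, and the smallest one suffices.

\begin{theorem}\label{thm-equiv}
Over $\C$ there is a genuine $G$-equivariant action $F$ of $\hBC$ on $D^b(T^*Fl)$, extending that of $\hBr$, in which $F(S)$ has degree $2p_-(S)$. It satisfies $F(S)\ne0$ whenever $p_-(S)$ is less than the dual Coxeter number $h^\vee$.
\end{theorem}

Here a negative branch point acts through the symplectic form of the minimal nilpotent orbit. Both theorems come with a classification of all the extensions in question, stated in Section~\ref{sec-notation}.

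We check no movie moves. The monodromy of a cobordism is a tuple of conjugates of generators and their inverses, defined up to Hurwitz moves, and in a monoidal category the Hurwitz move follows from the interchange law. One condition remains: the morphism attached to a branch point must be fixed by the centraliser of its monodromy. On $T^*Fl$ we test this on an open set where all our kernels are line bundles. The work is in showing that nothing is lost by restricting to it.

\medskip

The closest earlier result is that of Elias and Krasner \cite{EK}, who made the action of $\BC_n$ on Rouquier complexes genuine by computing the movie moves. Criteria for an action of the braid \emph{group} to be genuine are due to Deligne \cite{De} and to Elias and Williamson \cite{EW}. The latter ask which other actions extend to cobordisms, and what non-invertible braid cobordisms should be in other types; Section~\ref{sec-cob} addresses both questions. We do not claim the genuineness of the action of the group $\hBr$ as new: in characteristic zero it also follows from \cite{Be}. Fixing scalars by comparison with a simpler theory is an idea found in \cite{Ro} and \cite{Sa}, and the relation between Hurwitz moves and the interchange law is the one behind Whitehead's free crossed modules \cite{Wh}.

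Our negative maps on $T^*Fl$ are necessarily different from those proposed in \cite[Section 5.2]{KT}. We show in Section~\ref{sec-compare} that for $n\ge3$ the formula given there does not define a morphism. The existence statement of \cite{KT} is unaffected, being a consequence of Theorem~\ref{thm-flag}.

\section{Braid cobordisms in finite and affine type}\label{sec-cob}

\subsection{The category of cobordisms}\label{sec-def}

Let $W$ be a finite or affine Weyl group, acting by reflections on a complex vector space $\mf h$. The quotient $M=\mf h/W$ is a complex manifold. The reflection hyperplanes map onto a hypersurface $D\subset M$, with one irreducible component for each conjugacy class of reflections. Take a base point in the image of the fundamental chamber or alcove. Then $\pi_1(M\setminus D)$ is the braid group of $W$, and the generator $\sigma_s$ is a positive meridian around the image of the wall of $s$ \cite{Bri,Ng}.

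A \emph{braid} is a smooth based loop in $M\setminus D$. A \emph{cobordism} from $g$ to $h$ is a smooth map $S\colon[0,1]^2\to M$ such that
\begin{itemize}
\item $S$ equals $g$ on the bottom edge, $h$ on the top edge, and the base point on the two sides;
\item $S$ meets $D$ only at smooth points of $D$, and transversally.
\end{itemize}
All maps have collars along the boundary, so that they can be glued. We identify cobordisms that are homotopic, relative to the boundary, through cobordisms. Stacking squares vertically and horizontally gives a monoidal category.

The points of $S^{-1}(D)$ are the \emph{branch points}. Orient the square so that its boundary maps to $hg^{-1}$; the sign of a branch point is then its local intersection number with $D$. A cobordism with no branch points is an \emph{isotopy}. For $W=S_n$ acting on $\C^n$, the space $M$ consists of the monic polynomials of degree $n$. Passing from $S$ to the surface $\{(z,u):S(u)(z)=0\}$ recovers $\BC_n$.

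Now let $G$ be simple and simply connected, with Weyl group $W_0$, root lattice $Q$ and weight lattice $\X$. Take $W=W_0\ltimes Q$, acting on $\X\otimes\C$. Then $W_0\ltimes\X=W\rtimes\Pi$, where $\Pi$ is the stabiliser of the alcove. The group $\Pi$ acts on $(M,D)$ and fixes the barycentre of the alcove, which we use as base point. We have $\hBr=\pi_1(M\setminus D)\rtimes\Pi$.

We define $\hBC$ as the corresponding semidirect product. Its objects are pairs $(g,\pi)$ with $g$ a braid and $\pi\in\Pi$. Morphisms $(g,\pi)\to(h,\pi)$ are cobordisms from $g$ to $h$, and there are no others. The product is $(g,\pi)(g',\pi')=(g\,\pi(g'),\pi\pi')$. For $SL_n$ the exponential map identifies $M$ with the space of unordered $n$-tuples in $\C^*$ with product $1$, so these cobordisms are braided surfaces in $\C^*\times[0,1]^2$.

For the rest of this section $\BC$ is any one of the above categories and $\Br$ is its braid group; in the unextended cases $\Pi=1$. Let $\mc T\subset\Br$ be the set of conjugates of the $\sigma_s$, and put $\mc T^\pm=\mc T\sqcup\mc T^{-1}$. Conjugacy classes in $\mc T$ correspond to $\Pi$-orbits of components of $D$. An \emph{elementary cobordism} is one with a single branch point whose source is the trivial braid. Its target lies in $\mc T^\pm$.

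\begin{lemma}\label{lem-gen}
Choose one elementary cobordism for each conjugacy class in $\mc T^\pm$. These and the isotopies generate $\BC$ under composition and product.
\end{lemma}

\begin{proof}
Cutting the square into strips reduces us to one branch point. Multiplying by an identity morphism then reduces us to an elementary cobordism. Up to composition with an isotopy, this is a small disc transverse to $D$, joined to the base point by a path. The smooth points of $D$ on a given component form a connected manifold. So, after applying an element of $\Pi$, we can slide the disc along $D$ onto the disc of one of the chosen cobordisms. The two now differ only in their paths, that is, by conjugation by a braid.
\end{proof}

\subsection{Hurwitz systems}

Define a strict monoidal category $\mc H$ with set of objects $\Br$. A morphism $g\to h$ is a tuple $\mathbf x=(x_1,\dots,x_m)$ of elements of $\mc T^\pm$ with $x_1\cdots x_m=hg^{-1}$, taken modulo the \emph{Hurwitz moves}
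$$(\dots,x,y,\dots)\sim(\dots,xyx^{-1},x,\dots).$$
Write ${}^g\mathbf x$ for the result of conjugating every entry by $g$. Composition and product are
$$\mathbf y\circ\mathbf x=(\mathbf y,\mathbf x),\qquad \mathbf x\otimes\mathbf x'=(\mathbf x,{}^g\mathbf x'),$$
where $g$ is the source of $\mathbf x$.

Given a cobordism $S$ from $g$ to $h$, join the bottom left corner of the square to the branch points by disjoint arcs. The loops that follow these arcs and encircle their ends, taken in order, map to elements of $\mc T^\pm$ with product $hg^{-1}$. A different system of arcs changes this tuple by Hurwitz moves. A homotopy of $S$ moves the branch points by an isotopy, which carries the arcs along. Thus monodromy is a monoidal functor
$$\mu\colon\BC\longrightarrow\mc H.$$
For $\BC_n$ it is an equivalence: simple braided surfaces with given boundary are classified by their braid systems up to Hurwitz moves \cite{Ru}, \cite[Chapter 17]{Ka}. We will not need the corresponding statement in other types.

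\subsection{Extending a group action}

Let $F$ be a genuine action of $\Br$ in $\mc M$. An \emph{extension} of $F$ is a monoidal functor $\BC\to\mc M$ that equals $F\circ\mu$ on the subcategory of isotopies. The morphisms of $\mc M$ may be graded. In that case isomorphisms are always taken of degree zero, and the interchange law has no signs.

We may replace $\mc M$ by the category with objects $g\in\Br$ and morphisms $\Hom(F_g,F_h)$. This allows us to compute as if $\mc M$ were strict and $F_g\otimes F_h=F_{gh}$. Write $1_g$ for the identity of $F_g$. The group acts on the morphisms $u\colon\one\to F_x$ by
$${}^gu=1_g\otimes u\otimes1_{g^{-1}}\colon\ \one\to F_{gxg^{-1}}.$$
For $u\colon\one\to F_x$ and $v\colon\one\to F_y$ we have
\begin{equation}\label{eq-key}
1_g\otimes v={}^gv\otimes1_g,\qquad u\otimes v={}^xv\otimes u.
\end{equation}
The first identity is the definition. The second follows from it, since $u\otimes v=(1_x\otimes v)\circ u=({}^xv\otimes1_x)\circ u$.

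\begin{prop}\label{prop-ext}
For one element $x$ of each conjugacy class in $\mc T^\pm$, choose an elementary cobordism with target $x$ and a morphism $u_x\colon\one\to F_x$. At most one extension of $F$ sends these cobordisms to the $u_x$.

If each $u_x$ is fixed by the centraliser $C(x)$, this extension exists. Putting $u_{gxg^{-1}}={}^gu_x$, it sends a cobordism with source $g$ and monodromy $\mathbf x$ to
\begin{equation}\label{eq-formula}
u_{\mathbf x}\otimes1_g,\qquad\text{where }u_{\mathbf x}=u_{x_1}\otimes\dots\otimes u_{x_m}.
\end{equation}
For $\BC_n$ the condition on centralisers is also necessary.
\end{prop}

\begin{proof}
Uniqueness is Lemma~\ref{lem-gen}. If the condition holds, then $u_y$ is well defined for all $y\in\mc T^\pm$, and ${}^gu_y=u_{gyg^{-1}}$. By the second identity in \eqref{eq-key}, $u_{\mathbf x}$ is invariant under Hurwitz moves. For $\mathbf x\colon g\to h$ the interchange law gives
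$$(u_{\mathbf y}\otimes1_h)\circ(u_{\mathbf x}\otimes1_g)=u_{\mathbf y}\otimes u_{\mathbf x}\otimes1_g,$$
and the first identity in \eqref{eq-key} gives
$$(u_{\mathbf x}\otimes1_g)\otimes(u_{\mathbf x'}\otimes1_{g'})=u_{\mathbf x}\otimes u_{{}^g\mathbf x'}\otimes1_{gg'}.$$
So \eqref{eq-formula} is a monoidal functor on $\mc H$, and we compose it with $\mu$.

For necessity, note that $1_z\otimes(x)\otimes1_{z^{-1}}=(x)$ in $\mc H$ when $z\in C(x)$, and that $\mu$ is an equivalence for $\BC_n$.
\end{proof}

The genuine group actions that we need come from the following observation.

\begin{lemma}\label{lem-rigid}
Let $F$ be a weak action, and let $\mc G$ be the groupoid of objects isomorphic to some $F_g$. Let $\phi$ be a monoidal functor out of $\mc G$ that is bijective on $\Aut(\one)$, and suppose given trivialisations $\tau_g\colon\phi(F_g)\cong\one$. Then there are unique isomorphisms $F_1\cong\one$ and $m_{g,h}\colon F_g\otimes F_h\to F_{gh}$ whose images under $\phi$ respect the trivialisations. They make $F$ a genuine action.
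\end{lemma}

\begin{proof}
The objects of $\mc G$ are invertible. So the isomorphisms between two isomorphic objects form a torsor under $\Aut(\one)$, and $\phi$ is bijective on them. This gives existence and uniqueness. The associativity and unit constraints hold because they hold after applying $\phi$.
\end{proof}

\section{From projective to genuine actions}

\subsection{The rings $A_n$}

We follow the notation of \cite{KT}. The zigzag ring $A=A_n$ is a symmetric $\Z$-algebra, graded in degrees $0,1,2$, with idempotents $(i)$ and projective modules $P_i=A(i)$ and ${}_iP=(i)A$. Its centre $Z(A)$ has a basis $1,X_1,\dots,X_n$, where $X_i$ is the loop of length two at $i$. We set $X_0=X_{n+1}=0$. The complexes of bimodules
$$R_i=\big(P_i\otimes{}_iP\xrightarrow{\ \beta_i\ }A\big),\qquad R_i'=\big(A\xrightarrow{\ \gamma_i\ }P_i\otimes{}_iP\{-2\}\big),$$
with $A$ in cohomological degree zero, represent $\sigma_i$ and $\sigma_i^{-1}$ in a weak action of $\Br_{n+1}$ \cite{KS}. Here $\beta_i$ is multiplication, $\gamma_i$ is its dual, and
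$$c_i:=\beta_i\gamma_i(1)=X_{i-1}+2X_i+X_{i+1}.$$
In \cite[Section 3.2]{KT} a positive branch point acts by the maps $A\to R_i$ and $R_i'\to A$ that are the identity on $A$. A negative one acts by the maps $A\to R_i'$ and $R_i\to A$ that multiply $A$ by $X_{i-1}-X_{i+1}$.

\begin{proof}[Proof of Theorem~\ref{thm-zigzag}]
Let $\mc A$ be the monoidal category of finite sums of shifts of the bimodules $A$ and $P_i\otimes{}_jP$, and let $\mc M=K^b(\mc A)$, with morphisms of all internal degrees. The sums of shifts of the $P_i\otimes{}_jP$ form a tensor ideal. Let $\bar{\mc A}$ be the quotient of $\mc A$ by the maps factoring through them, and let $\phi\colon\mc M\to K^b(\bar{\mc A})$ be the induced monoidal functor.

Since $A$ is symmetric, $\Hom(A,P_i\otimes{}_jP)$ is $(j)A(i)$ with degrees raised by two. Also $\Hom(P_i\otimes{}_jP,A)=(i)A(j)$. As $A$ vanishes above degree two, the composites $A\to P_i\otimes{}_jP\to A$ are spanned by the $c_i$. Hence
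$$\End(\phi(A))=Z(A)/\langle c_1,\dots,c_n\rangle,$$
and $\phi$ is bijective on $\Aut(\one)=\{\pm1\}$. The complex of a braid word contains exactly one copy of $A$, which trivialises its image under $\phi$. So Lemma~\ref{lem-rigid} gives a genuine action. Concretely, each Reidemeister move is assigned the isomorphism whose coefficient on the copy of $A$ is $+1$. By construction $\phi({}^gu)=\phi(u)$ for all $g$ and $u$.

The maps $A\to R_i$ of degree zero form a copy of $\Z$, on which $\phi$ is injective. So each $t\in\mc T$ has a unique $u_t\colon A\to F_t$ of degree zero with $\phi(u_t)=1$, and ${}^gu_t=u_{gtg^{-1}}$. The maps $u_{\sigma_i}$ and $1\otimes u_{\sigma_i}\colon R_i'\to A$ are the positive maps recalled above.

A map $\nu\colon A\to R_i'$ of degree two is an element $a=\sum a_jX_j$ with $\gamma_i(a)=a_iX_i\otimes X_i=0$; there are no homotopies. We recover $a$ from $\nu$ as
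$$a=(1\otimes u_{\sigma_i})\circ\nu=\nu\otimes u_{\sigma_i}\in\End(\one).$$
This formula commutes with conjugation. It therefore suffices to know how the braid group acts on $Z(A)$. The homotopy $a_i\gamma_i$ shows that left multiplication by any $a=\sum a_jX_j$ on $R_i$ is homotopic to right multiplication by $a-a_ic_i$ \cite[Section 3.2]{KT}. Thus $\sigma_i$ acts by the involution $a\mapsto a-a_ic_i$. Put
$$\epsilon_j=(-1)^j(X_{j-1}+X_j),\qquad1\le j\le n+1.$$
Then $\epsilon_i-\epsilon_{i+1}=(-1)^ic_i$, and $\sigma_i$ exchanges $\epsilon_i$ with $\epsilon_{i+1}$ and fixes the other $\epsilon_j$.

Let $\nu_i\colon A\to R_i'$ be given by
$$\epsilon_i+\epsilon_{i+1}=(-1)^i(X_{i-1}-X_{i+1}).$$
If $g\sigma_ig^{-1}=\sigma_j$, the permutation of $g$ takes $\{i,i+1\}$ to $\{j,j+1\}$, so ${}^g\nu_i=\nu_j$. Proposition~\ref{prop-ext} now gives a genuine action of $\BC_{n+1}$ with $u_{\sigma_i^{-1}}=\nu_i$. The remaining negative map $\nu_i\otimes1\colon R_i\to A$ is determined by its composite with $u_{\sigma_i}$, which is again $\epsilon_i+\epsilon_{i+1}$.

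Finally, the $\epsilon_j$ generate the degree two part of $Z(A)$, with the single relation $\sum\epsilon_j=0$. Dividing by the $c_i$ gives $\Z/(n+1)$, with each $\epsilon_j$ mapping to $1$. By \eqref{eq-formula}, $\phi(F(S))$ is $1\in\Z$ if $p_-(S)=0$, and is $2\in\Z/(n+1)$ if $p_-(S)=1$. Both are nonzero.
\end{proof}

\begin{rmk}
Invariance under $\sigma_3,\dots,\sigma_n$ forces a degree two map $A\to R_1'$ to be a multiple of $X_2$. So in these degrees the extension is unique, up to rescaling the positive and negative maps by integers. The question raised in \cite{KT} of exactly when $F(S)=0$ is not settled here for $p_-(S)\ge2$.
\end{rmk}

\subsection{Positive cobordisms}

In the rest of this section $\Br=\Br_n$, and we replace $\BC_n$ by the equivalent category $\mc H$. Let $\mc H^+$ be the subcategory of tuples with all entries in $\mc T$. The next lemma is a form of the stable equivalence of braid factorisations \cite{KK,AKS}; we include a proof.

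\begin{lemma}\label{lem-filtered}
The category $\mc H^+$ is filtered.
\end{lemma}

\begin{proof}
Let $\mc P$ be the monoid of Hurwitz classes of tuples in $\mc T$. Write $a\in\Br$ for the product of the entries of $\mathbf a\in\mc P$. Then $\mathbf a\mathbf b=({}^a\mathbf b)\mathbf a$, so any two elements of $\mc P$ have a common left multiple.

Say that $\mathbf x\approx\mathbf y$ if $\mathbf w\mathbf x=\mathbf w\mathbf y$ for some $\mathbf w$. The existence of common left multiples makes $\approx$ a congruence, and the quotient is left cancellative. It is also right cancellative. Indeed, if $\mathbf x\mathbf a\approx\mathbf y\mathbf a$ then $x=y$ in $\Br$, and the relation reads $({}^x\mathbf a)\mathbf x\approx({}^x\mathbf a)\mathbf y$. By Ore's theorem $\mc P/{\approx}$ embeds in its universal group $\Gamma$, every element of which has the form $\mathbf b^{-1}\mathbf a$.

The group $\Gamma$ has generators $e_t$, for $t\in\mc T$, and relations $e_te_{t'}e_t^{-1}=e_{tt't^{-1}}$. So an element of $\Gamma$ with image $g\in\Br$ conjugates $e_t$ to $e_{gtg^{-1}}$. It follows that the $e_{\sigma_i}$ generate $\Gamma$ and satisfy the braid relations. Hence $\Gamma\to\Br$ is an isomorphism.

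Given objects $g,h$, write $gh^{-1}=b^{-1}a$; then both map to $bg=ah$. Given parallel morphisms $\mathbf x,\mathbf y$, we have $x=y$ and so $\mathbf x\approx\mathbf y$. This says that $\mathbf w\circ\mathbf x=\mathbf w\circ\mathbf y$ for some $\mathbf w$.
\end{proof}

Let $\mc M$ be a $k$-linear monoidal category, and let $\PP\mc M$ be obtained from it by taking morphisms modulo $k^\times$. A projective action is a monoidal functor $\bar F$ to $\PP\mc M$. A lift is a monoidal functor to $\mc M$ that induces it.

\begin{proof}[Proof of Theorem~\ref{thm-lift}(1)]
The nerve of a filtered category is contractible \cite[\S1]{Qu}. So $\mc H^+$ and its powers are connected and have no higher cohomology with coefficients in $k^\times$.

Choose a representative $F(S)$ for each positive $S$, taking identities to identities. These are nonzero, so the scalars comparing $F(S')\circ F(S)$ with $F(S'\circ S)$ are well defined. They form a $2$-cocycle. After rescaling, $F$ is therefore a functor.

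Next choose representatives $m_{g,h}\colon F_g\otimes F_h\to F_{gh}$ and $e\colon\one\to F_1$. The failure of $m$ to be natural is a $1$-cocycle on $\mc H^+\times\mc H^+$, so after rescaling $m$ is natural. The associativity and unit constraints hold up to scalars. By naturality and connectedness these scalars do not depend on the objects. Take all the objects to be $1$, and identify $F_1$ with $\one$ by $e$. Then $m_{1,1}$ is a multiple of the canonical isomorphism $\one\otimes\one\to\one$. So associativity holds, and one rescaling of $e$ makes both unit constraints hold.
\end{proof}

This lift is unique up to a monoidal isomorphism with scalar components. Indeed, the ratio of two lifts is a $1$-cocycle on $\mc H^+$. Once it is removed, the ratio of their maps $m_{g,h}$ is a constant, which is removed by a constant isomorphism.

\subsection{Negative branch points}

\begin{proof}[Proof of Theorem~\ref{thm-lift}(2)--(4)]
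Fix a lift on $\mc H^+$. It includes a genuine action of $\Br$ and morphisms $u_{\mathbf a}$ for $\mathbf a\in\mc P$. Let $\nu\colon\one\to F_{\sigma_1^{-1}}$ represent the value of $\bar F$ on $(\sigma_1^{-1})$. For $z\in C(\sigma_1)$ the morphism ${}^z\nu$ represents the same class, so
$${}^z\nu=\chi(z)\,\nu$$
for a character $\chi$. If $\nu=0$ we put $\chi=1$. By the uniqueness just noted, $\chi$ depends only on $\bar F$. If $\bar F$ lifts, then $\chi=1$ by Proposition~\ref{prop-ext}. If $\chi=1$, that proposition gives a genuine action, which lifts $\bar F$ because it does so on generators. This proves (2).

For (3), suppose that $\bar F(S)\ne0$ whenever $p_-(S)=1$. Put $\zeta=u_{\sigma_1}\otimes\nu\in\End(\one)$, so that ${}^z\zeta=\chi(z)\zeta$. By \eqref{eq-key}, every element of $\End(\one)$ commutes with every $u_{\mathbf a}$, and
$$\zeta\otimes u_{\mathbf a}=u_{\mathbf a}\otimes\zeta={}^a\zeta\otimes u_{\mathbf a}.$$
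Write $z=b^{-1}a$ with $\mathbf a,\mathbf b\in\mc P$. Then ${}^a\zeta=\chi(z)\,{}^b\zeta$. Tensoring with $u_{\mathbf a}\otimes u_{\mathbf b}$ gives
$$\zeta\otimes u_{\mathbf a}\otimes u_{\mathbf b}=\chi(z)\,\zeta\otimes u_{\mathbf a}\otimes u_{\mathbf b}.$$
This morphism represents a cobordism with one negative branch point. It is nonzero, so $\chi(z)=1$.

For (4), let $\chi$ be any character and let $U$ be the representation of $\Br$ induced from it. It is a sum of lines $U_x$, indexed by $x\in\mc T^{-1}$. Form the algebra $E=k[\mc P]\oplus U$, in which $U\cdot U=0$ and nonempty tuples annihilate $U$ on both sides. It is graded by $\Br$, the group acts on it by algebra automorphisms, and $uv=({}^xv)u$ for $u\in E_x$.

Let $\mc M$ have objects $\Br$ and morphisms $\Hom(g,h)=E_{hg^{-1}}$. Composition is multiplication, and $u\otimes v=u\cdot{}^gv$, where $g$ is the source of $u$. The identity $uv=({}^xv)u$ is the interchange law. Put $u_x=(x)\in\mc P$ for $x\in\mc T$, and let $u_x$ be any nonzero vector of $U_x$ for $x\in\mc T^{-1}$. Then \eqref{eq-formula} defines a projective action, nonzero on positive cobordisms, with character $\chi$. To obtain an example by exact functors, let $\mc M$ act by left multiplication on the homotopy category of its additive envelope. This action is faithful.
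\end{proof}

\section{An action of affine braid cobordisms on $D^b(T^*Fl)$}

\subsection{Notation and statement of results}\label{sec-notation}

Let $G$ be as in Theorem~\ref{thm-flag}, over the field $k$, and let $r$ be its rank. We take the weights of $\mf g/\mf b$ to be the positive roots, so that the line bundle $\OO(\lambda)$ on $Fl=G/B$ has sections when $\lambda$ is dominant. Let $K=T^*Fl$, with projection $q\colon K\to Fl$ and symplectic form $\omega$. We use $\omega$ to identify $\Lambda^iT_K$ with $\Omega^i_K$.

For a simple reflection $s\in W_0$, with root $\alpha_s$ and minimal parabolic $P_s$, put
$$K_s=T^*(G/P_s),\qquad N_s=Fl\times_{G/P_s}K_s\subset K.$$
The divisor $N_s$ is the zero locus of an invariant section $f_s$ of $\OO_K(-\alpha_s)$. It is a $\PP^1$-bundle over $K_s$, and $\omega$ takes the tangent lines of the fibres to the conormal lines of $N_s$. Let
$$Z_s=\Delta\cup(N_s\times_{K_s}N_s)\subset K\times K,$$
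with its reduced structure, and let $K^\circ$ be the complement of all the $N_s$.

Let $\mc M\subset D^b(K\times K)$ consist of the kernels whose support is proper over both factors and is contained in $\Delta\cup(K\setminus K^\circ)^2$. This is a monoidal category under convolution, with unit $\OO_\Delta$, and it acts on $D^b(K)$. For $k=\C$ we also use the category $\mc M_G$ of $G$-equivariant kernels of this kind, with morphisms of all even cohomological degrees. Its morphism spaces are the $G$-invariants in the ordinary Ext groups.

The group $\hBr$ is generated by the $\sigma_s$, for the simple reflections $s\in W_0$, and by commuting elements $\theta_\lambda$, for $\lambda\in\X$. We start from the following result.

\begin{theorem}[Bezrukavnikov--Riche]\label{thm-BR}
The kernel $\OO_{Z_s}$ is invertible, and its inverse is a line bundle on $Z_s$. The assignment
$$\sigma_s^{-1}\mapsto\OO_{Z_s},\qquad\theta_\lambda\mapsto\OO_\Delta(-\lambda)$$
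defines a weak action of $\hBr$ by $G$-equivariant kernels.
\end{theorem}

See \cite[Theorem 1.6.1]{BR}, whose proof establishes the relations between the kernels, and \cite{Ri} for the description of $Z_s$. We have composed their action with the automorphism of $\hBr$ that inverts each of the above generators. For $SL_n$, conjugating by $\OO_\Delta(\rho)$, where $\rho$ is the sum of the fundamental weights, gives the kernels of \cite[Section 4]{KT}.

In Section~\ref{sec-first} we make this action genuine, and call the result $F$. Choose a set $\Sigma$ of simple reflections in $W_0$, one for each root length. The next two statements contain Theorems~\ref{thm-flag} and~\ref{thm-equiv}.

\begin{theorem}\label{thm-zero}
The extensions of $F$ to monoidal functors $\hBC\to\mc M$ correspond bijectively to the collections
$$a_s\in H^0(K,\OO_K),\qquad b_s\in H^0(K,\OO_K(-N_s)),\qquad s\in\Sigma.$$
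A positive branch point with monodromy conjugate to $\sigma_s$ carries the function $a_s$, and a negative one with monodromy conjugate to $\sigma_s^{-1}$ carries $b_s$. A cobordism acts by a nonzero natural transformation if and only if none of its branch points carries the zero function. All the $a_s$ and $b_s$ can be chosen nonzero.
\end{theorem}

\begin{theorem}\label{thm-two}
Let $k=\C$, and consider extensions of $F$ to monoidal functors $\hBC\to\mc M_G$.
\begin{enumerate}
\item In every extension the degree zero part of a negative branch point vanishes, and some cobordism acts by zero.
\item The extensions in which positive branch points have degree zero and negative ones have degree two correspond bijectively to the collections $(a_s,\eta_s)_{s\in\Sigma}$. Here $a_s\in\C$, and $\eta_s$ is a $G$-invariant $2$-form on $K$ whose pullback to $N_s$ vanishes.
\item For one of these extensions, every cobordism with $p_-(S)<h^\vee$ acts on $D^b(K)$ by a nonzero natural transformation.
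\end{enumerate}
\end{theorem}

The extensions classified in these theorems all factor through $\mc H$. In particular, for $SL_n$ they restrict to genuine actions of $\BC_n$.

\subsection{First results}\label{sec-first}

The reflection hyperplanes of $W$ are $\{v:\langle v,\alpha^\vee\rangle=m\}$, for roots $\alpha$ and integers $m$. Since $\langle\X,\alpha^\vee\rangle=\Z$, their orbits under $W_0\ltimes\X$ are indexed by the root lengths. So the elements $\sigma_s^{\pm1}$, for $s\in\Sigma$, represent the conjugacy classes in $\mc T^\pm$. The affine generator thus needs no separate treatment.

\begin{lemma}\label{lem-units}
Every invertible function on $K$ or on $K^\circ$ is constant.
\end{lemma}

\begin{proof}
A unit on $K$ is constant on the fibres of $q$, and $Fl$ is projective. A unit on $K^\circ$ has divisor $\sum m_sN_s$ on $K$. Its class $-\sum m_s\alpha_s$ in $\mathrm{Pic}\,K=\X$ is zero, so all $m_s$ vanish and it is a unit on $K$.
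\end{proof}

For any open $U\subset K^\circ$, restriction to $U\times U$ is a monoidal functor on $\mc M$, because of the condition on supports. It takes each $F_g$ to a line bundle on the diagonal, since it does so for the generators. Write $L_g$ for the line bundle obtained when $U=K^\circ$.

Fix $y_0\in K^\circ$ and trivialise the fibre of each $L_g$ at $y_0$. By Lemma~\ref{lem-units}, $\Aut(\OO_\Delta)=k^\times$. So Lemma~\ref{lem-rigid} applies, with $\phi$ the fibre at $y_0$. This defines our genuine action $F$. The same argument applies to equivariant kernels, so $F$ is $G$-equivariant.

A morphism $u\colon\OO_\Delta\to F_x[i]$, with $i$ even, has a \emph{symbol}
$$\sym(u)\in H^0\big(K^\circ,\sExt^i(\OO_\Delta,F_x)\big)=H^0(K^\circ,\Lambda^iT_K\otimes L_x).$$
Its value at $y\in K^\circ$ gives the action of $u$ on the skyscraper sheaf $\OO_y$, via $\Ext^i(\OO_y,\OO_y)=\Lambda^iT_yK$.

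\begin{lemma}\label{lem-symbol}
We have $\sym(u\otimes v)=\sym(u)\wedge\sym(v)$. The symbol of ${}^gu$ is the image of $\sym(u)$ under an isomorphism $L_x\to L_{gxg^{-1}}$. If $g$ commutes with $x$, this isomorphism is the identity.
\end{lemma}

\begin{proof}
The first statement is local. After trivialising the line bundles, it says that the product on $\sExt^*(\OO_\Delta,\OO_\Delta)=\Lambda^*T_K$ is the exterior product.

Over an open set where $L_g$ is trivialised, conjugation by $L_g$ is identified with the identity functor. The resulting isomorphism $L_x\cong L_g\otimes L_x\otimes L_{g^{-1}}$ does not depend on the trivialisation: it is given by $m_{g,g^{-1}}$ and the symmetry of the tensor product. So the isomorphism in the second statement is
$$L_x\cong L_g\otimes L_x\otimes L_{g^{-1}}\xrightarrow{\ m\ }L_{gxg^{-1}}.$$
Both steps respect the trivialisations at $y_0$. If $g$ commutes with $x$, the composite is therefore a unit on $K^\circ$ with value $1$ at $y_0$. By Lemma~\ref{lem-units} it equals $1$.
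\end{proof}

So the centraliser condition of Proposition~\ref{prop-ext} holds automatically on any space of morphisms that is stable under $C(x)$ and on which the symbol is injective.

\subsection{Extensions of degree zero}

Fix $s$ and write $N=N_s$ and $Z=Z_s$. Let
$$\mc V^i=\ker\big(\Omega^i_K\to\Omega^i_N\big)$$
be the sheaf of $i$-forms whose pullback to $N$ vanishes. Thus $\mc V^0=\OO_K(-N)$.

\begin{lemma}\label{lem-local}
The restriction $\OO_Z\to\OO_\Delta$ induces an injection
$$\sExt^i(\OO_\Delta,\OO_Z)\longrightarrow\sExt^i(\OO_\Delta,\OO_\Delta)\cong\Omega^i_K$$
with image $\mc V^i$.
\end{lemma}

\begin{proof}
Away from $N$ there is nothing to prove. The components $\Delta$ and $Z'=N\times_{K_s}N$ are smooth, and their scheme-theoretic intersection is $N$, a smooth divisor in each. Near a point of $N$ there are therefore functions $x,y,w_1,\dots,w_m$, forming part of a coordinate system on $K\times K$, with
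$$I_\Delta=(y,w),\qquad I_{Z'}=(x,w),\qquad I_Z=(xy,w).$$
Resolve $\OO_\Delta$ by the Koszul complex of $(y,w)$. The $w_j$ act on $\OO_Z$ by zero, while $y$ has kernel $x\OO_Z\cong x\OO_\Delta$ and cokernel $\OO_\Delta$. Hence
$$\sExt^i(\OO_\Delta,\OO_Z)=x\,\OO_\Delta\otimes\Lambda^i\langle\partial_w\rangle\ \oplus\ \OO_\Delta\,\partial_y\wedge\Lambda^{i-1}\langle\partial_w\rangle,$$
and the map to $\OO_\Delta\otimes\Lambda^i\langle\partial_y,\partial_w\rangle$ is the inclusion. Its image consists of the polyvector fields that are divisible by $\partial_y$ along $N=\{x=0\}$.

Along $N$ the normal vector $\partial_y$ is tangent to $Z'$. Under the identification of the normal bundle of $\Delta$ with $T_K$, it therefore spans the tangent line to the fibre of $N\to K_s$. So $\omega$ takes it to a conormal vector of $N$. A form is divisible along $N$ by the conormal vector exactly when its pullback to $N$ vanishes.
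\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-zero}]
By invertibility and Lemma~\ref{lem-local},
\begin{align*}
\Hom(\one,F_{\sigma_s})&\cong\Hom(\OO_{Z_s},\OO_\Delta)=H^0(K,\OO_K),\\
\Hom(\one,F_{\sigma_s^{-1}})&=\Hom(\OO_\Delta,\OO_{Z_s})=H^0(K,\OO_K(-N_s)).
\end{align*}
In both cases the symbol is the restriction of the function to $K^\circ$, so it is injective. By Lemma~\ref{lem-symbol}, every one of these morphisms is fixed by $C(\sigma_s)$. Proposition~\ref{prop-ext} gives the bijection.

By \eqref{eq-formula}, a cobordism acts by zero if one of its functions vanishes. Otherwise Lemma~\ref{lem-symbol} shows that over $K^\circ$ it acts by an isomorphism of line bundles, multiplied by the product of its functions. So it acts by an isomorphism on a general skyscraper sheaf.

It remains to find a nonzero $b_s$. Write the highest root as $\tilde\alpha=\sum m_s\alpha_s$, where all $m_s\ge1$. It is dominant, so $\OO(\tilde\alpha)$ has a nonzero section on $Fl$. The product of this section with $\prod f_s^{m_s}$ is a nonzero function on $K$ that vanishes on every $N_s$.
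\end{proof}

\subsection{Equivariant extensions}

From now on $k=\C$. In degree two the symbol could have a kernel, coming from the higher cohomology of $\mc V^0$ and $\mc V^1$. We show that this cohomology contains no invariants. We use three standard facts.

\begin{itemize}
\item[(a)] If every weight of a homogeneous vector bundle $\mc E$ on $Fl$ is a nonempty sum of positive roots, then $H^*(Fl,\mc E)^G=0$. Indeed, by the Borel--Weil--Bott theorem $H^*(Fl,\OO(\lambda))$ contains invariants only if $\lambda=w\rho-\rho$, which is a sum of negative roots.
\item[(b)] Let $P$ be a parabolic subgroup with Levi factor $L$. The structure sheaf of $T^*(G/P)$ has no higher cohomology, and its global sections are isomorphic to $\C[G/L]$ as a $G$-module. The first statement is Grauert--Riemenschneider vanishing. The second follows from it, since $G/L\to G/P$ is an affine bundle modelled on $T^*(G/P)$.
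\item[(c)] The moment map takes $N$ onto the closure of the subregular nilpotent orbit. At a point of this orbit, the differentials of the $r$ basic invariant polynomials span a space of dimension $r-1$ \cite[Chapter 8]{Sl}.
\end{itemize}

\begin{prop}\label{prop-vanish}
We have $H^j(K,\mc V^0)^G=0$ for all $j$, and $H^j(K,\mc V^1)^G=0$ for all $j>0$.
\end{prop}

\begin{proof}
Call an equivariant sheaf on $K$ \emph{negligible} if its cohomology has no invariants. The map $q$ is affine, and $q_*\OO_K=\Sym T_{Fl}$ has weights that are sums of positive roots. So (a), applied in each degree, shows that $q^*\mc E$ is negligible for $\mc E$ as in (a). In particular $\mc V^0=\OO_K(\alpha_s)$ is negligible.

The divisor $N$ is a vector subbundle of $K\to Fl$. The relative cotangent sequence of $K$ over $Fl$ surjects, term by term, onto that of $N$. Taking kernels gives
$$0\to q^*\Omega^1_{Fl}(-N)\to\mc V^1\to\mc W\to0,\qquad\mc W\subset\Omega^1_{K/Fl}=q^*T_{Fl}.$$
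Here $q_*\mc W$ is a graded homogeneous subbundle of $T_{Fl}\otimes\Sym T_{Fl}$, so $\mc W$ is negligible by (a). Next, the sequence $0\to(\mf g/\mf b)^*\to\mf g^*\to\mf b^*\to0$ gives
$$0\to q^*\Omega^1_{Fl}(-N)\to\mf g^*\otimes\OO_K(-N)\to q^*\mc E\to0.$$
The weights of this $\mc E$ are $\alpha_s$ and the sums of $\alpha_s$ with a positive root, so $q^*\mc E$ is negligible too. Identifying $\mf g^*$ with $\mf g$, we obtain
\begin{equation}\label{eq-adj}
H^j(K,\mc V^1)^G\cong\big(\mf g\otimes H^j(K,\OO_K(-N))\big)^G.
\end{equation}

Since $N$ is a $\PP^1$-bundle over $K_s$, fact (b) shows that $\OO_K$ and $\OO_N$ have no higher cohomology. So \eqref{eq-adj} vanishes for $j\ge2$, and for $j=1$ it is the cokernel of
$$\big(\mf g\otimes H^0(\OO_K)\big)^G\longrightarrow\big(\mf g\otimes H^0(\OO_N)\big)^G.$$
By (b) the target has dimension $\dim\mf g^L=r-1$, where $L$ is the Levi factor of $P_s$. The source contains the differentials of the basic invariants, composed with the moment map. By (c) their restrictions to $N$ span a space of dimension at least $r-1$. So the map is onto.
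\end{proof}

\begin{cor}\label{cor-ext}
We have $\Hom(\OO_\Delta,\OO_Z)^G=0$, and the symbol induces an isomorphism
$$\Ext^2(\OO_\Delta,\OO_Z)^G\cong H^0(K,\mc V^2)^G.$$
\end{cor}

\begin{proof}
By Lemma~\ref{lem-local}, the invariant part of the local-to-global spectral sequence reads
$$H^j(K,\mc V^i)^G\ \Longrightarrow\ \Ext^{i+j}(\OO_\Delta,\OO_Z)^G.$$
By Proposition~\ref{prop-vanish} the row $i=0$ vanishes, and the row $i=1$ is concentrated at $j=0$. So $H^0(K,\mc V^2)^G$ is the only term of total degree two, and all differentials leaving it are zero. Its elements are forms on $K$, and so are determined by their restrictions to $K^\circ$.
\end{proof}

We now produce a section of $\mc V^2$. The lowest weight line of $(\mf g/\mf b)^*$ defines a subbundle $\OO(-\tilde\alpha)\subset\Omega^1_{Fl}$, with total space $Y\subset K$. The invariant section $\prod f_s^{m_s}$ of $\OO_K(-\tilde\alpha)$ is the same thing as an equivariant map over $Fl$,
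$$\xi\colon K\longrightarrow Y\subset K.$$
For $SL_n$ it sends a flag and a nilpotent matrix $x$ to the same flag and $x^{n-1}$, up to a constant. In general it is given by the gradient of the invariant polynomial of top degree, whose relation to the subregular locus was studied by Broer \cite{Bro}.

\begin{lemma}\label{lem-form}
The invariant $2$-form $\eta=\xi^*\omega$ pulls back to zero on every $N_s$, and $\eta^{\wedge j}\ne0$ for $j<h^\vee$.
\end{lemma}

\begin{proof}
As $m_s\ge1$, the map $\xi$ sends $N_s$ into the zero section, which is Lagrangian. This gives the first claim.

The map $\xi$ is onto $Y$, and the complement of the zero section in $Y$ is a single $G$-orbit. On any $G$-orbit in $K$, the form $\omega$ restricts to the pullback under the moment map of the Kirillov--Kostant form. In our case the image of the moment map is the minimal nilpotent orbit, which has dimension $2h^\vee-2$ \cite{Wa}. So $\eta$ has generic rank $2h^\vee-2$.
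\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
The first claim of (1) is Corollary~\ref{cor-ext}. The kernels $F_{\sigma_s}$ and $F_{\sigma_s^{-1}}$ are sheaves, so they receive no maps of negative degree from $\OO_\Delta$. Hence $\zeta=u_{\sigma_s}\otimes u_{\sigma_s^{-1}}$ lies in $\Ext^{>0}(\OO_\Delta,\OO_\Delta)$. These groups vanish in large degrees, so $\zeta$ is nilpotent. But each power of $\zeta$ is the value of a cobordism from the trivial braid to itself. This proves (1).

For (2), the invariant maps $\one\to F_{\sigma_s}$ of degree zero form the space $H^0(\OO_K)^G=\C$. The invariant maps $\one\to F_{\sigma_s^{-1}}$ of degree two are described by Corollary~\ref{cor-ext}. Both spaces are stable under $C(\sigma_s)$, because $F$ is equivariant, and the symbol is injective on both. By Lemma~\ref{lem-symbol}, $C(\sigma_s)$ acts trivially on them. Now apply Proposition~\ref{prop-ext}.

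For (3), take $a_s=1$ and $\eta_s=\eta$ for all $s\in\Sigma$. By \eqref{eq-formula} and Lemma~\ref{lem-symbol}, a cobordism $S$ has symbol $\eta^{\wedge p_-(S)}$ times a nowhere vanishing section of a line bundle. If $p_-(S)<h^\vee$, Lemma~\ref{lem-form} shows that $S$ acts nontrivially on a general skyscraper sheaf.
\end{proof}

\subsection{When the construction for surfaces fails}\label{sec-compare}

Let $G=SL_n$. In \cite[Section 5.2]{KT} the negative maps on $K$ are modelled on those for a surface. One takes the classes
$$X_j\in H^1(K,\Omega^1_K)\subset\Ext^2(\OO_\Delta,\OO_\Delta),\qquad1\le j\le n-1,$$
that lie in the span of the divisor classes $[N_i]$ and have degree $\delta_{ij}$ on the fibres of $N_i\to K_i$. One sets $X_0=X_n=0$. The negative map is to be a lift of $X_{i+1}-X_{i-1}$ along the positive map $F_{\sigma_i^{-1}}\to\OO_\Delta$.

\begin{prop}
For $n\ge3$ no such lift exists.
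\end{prop}

\begin{proof}
The class $X_{i+1}-X_{i-1}$ is $G$-invariant and has zero symbol. It is nonzero for $n\ge3$, since it has degree $\pm1$ on the fibres of a neighbouring divisor $N_{i\pm1}$. These properties are preserved under conjugation by $\OO_\Delta(\rho)$, so we may take $F_{\sigma_i^{-1}}=\OO_{Z_i}$. If a lift existed, its invariant component would also be a lift. It would have zero symbol, and so would vanish by Corollary~\ref{cor-ext}. This is a contradiction.
\end{proof}

Lemma~\ref{lem-local} shows where the analogy breaks down. A class in $H^1(K,\Omega^1_K)$ can lift only if it vanishes in $H^1(N_i,\Omega^1_{N_i})$. On a surface the divisor is a rational curve, and it is enough for the degree to be zero. On $K$ the divisor $N_i$ contains the whole zero section, on which no nonzero combination of the $X_j$ vanishes.

\begin{thebibliography}{CMW}

\bibitem[AKS]{AKS} D.~Auroux, V.~Kulikov and V.~Shevchishin, Regular homotopy of Hurwitz curves, \emph{Izv. Math.} 68 (2004).

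\bibitem[Be]{Be} R.~Bezrukavnikov, On two geometric realizations of an affine Hecke algebra, \emph{Publ. Math. IH\'ES} 123 (2016).

\bibitem[BR]{BR} R.~Bezrukavnikov and S.~Riche, Affine braid group actions on derived categories of Springer resolutions, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 45 (2012), arXiv:1101.3702.

\bibitem[Bri]{Bri} E.~Brieskorn, Die Fundamentalgruppe des Raumes der regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe, \emph{Invent. Math.} 12 (1971).

\bibitem[Bro]{Bro} B.~Broer, Line bundles on the cotangent bundle of the flag variety, \emph{Invent. Math.} 113 (1993).

\bibitem[CMW]{CMW} D.~Clark, S.~Morrison and K.~Walker, Fixing the functoriality of Khovanov homology, \emph{Geom. Topol.} 13 (2009).

\bibitem[De]{De} P.~Deligne, Action du groupe des tresses sur une cat\'egorie, \emph{Invent. Math.} 128 (1997).

\bibitem[EK]{EK} B.~Elias and D.~Krasner, Rouquier complexes are functorial over braid cobordisms, \emph{Homology Homotopy Appl.} 12 (2010), arXiv:0906.4761.

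\bibitem[EW]{EW} B.~Elias and G.~Williamson, Diagrammatics for Coxeter groups and their braid groups, \emph{Quantum Topol.} 8 (2017), arXiv:1405.4928.

\bibitem[Ka]{Ka} S.~Kamada, \emph{Braid and knot theory in dimension four}, Math. Surveys Monogr. 95, AMS, 2002.

\bibitem[KK]{KK} V.~Kharlamov and V.~Kulikov, On braid monodromy factorizations, \emph{Izv. Math.} 67 (2003).

\bibitem[KS]{KS} M.~Khovanov and P.~Seidel, Quivers, Floer cohomology, and braid group actions, \emph{J. Amer. Math. Soc.} 15 (2002).

\bibitem[KT]{KT} M.~Khovanov and R.~Thomas, Braid cobordisms, triangulated categories, and flag varieties, \emph{Homology Homotopy Appl.} 9 (2007), arXiv:math/0609335.

\bibitem[Ng]{Ng} Nguyen Viet Dung, The fundamental groups of the spaces of regular orbits of the affine Weyl groups, \emph{Topology} 22 (1983).

\bibitem[Qu]{Qu} D.~Quillen, Higher algebraic K-theory I, Lecture Notes in Math. 341, Springer, 1973.

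\bibitem[Ri]{Ri} S.~Riche, Geometric braid group action on derived categories of coherent sheaves, \emph{Represent. Theory} 12 (2008).

\bibitem[Ro]{Ro} R.~Rouquier, Categorification of $\mf{sl}_2$ and braid groups, \emph{Contemp. Math.} 406 (2006).

\bibitem[Ru]{Ru} L.~Rudolph, Braided surfaces and Seifert ribbons for closed braids, \emph{Comment. Math. Helv.} 58 (1983).

\bibitem[Sa]{Sa} T.~Sano, Fixing the functoriality of Khovanov homology: a simple approach, \emph{J. Knot Theory Ramifications} 30 (2021).

\bibitem[ST]{ST} P.~Seidel and R.~Thomas, Braid group actions on derived categories of coherent sheaves, \emph{Duke Math. J.} 108 (2001).

\bibitem[Sl]{Sl} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem[Wa]{Wa} W.~Wang, Dimension of a minimal nilpotent orbit, \emph{Proc. Amer. Math. Soc.} 127 (1999).

\bibitem[Wh]{Wh} J.~H.~C.~Whitehead, Combinatorial homotopy II, \emph{Bull. Amer. Math. Soc.} 55 (1949).

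\end{thebibliography}

\end{document}
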